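\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sh}{\mathbf{s}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\source}{\mathfrak{s}}
\newcommand{\target}{\mathfrak{t}}

\title{Ginzburg dg algebras and actions of finite abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite abelian group $G$ act on a quiver with potential $(Q,W)$. Giovannini, Pasquali and Plamondon gave an explicit isomorphism between a Ginzburg dg algebra $\Gamma_{Q_G,W_G}$ and a Morita reduction of the skew group dg algebra $\Gamma_{Q,W}G$. We give a short, self-contained proof of their theorem. The differential of a Ginzburg dg algebra is determined by two equations, and a single trace map carries the equations for $(Q,W)$ to those for $(Q_G,W_G)$.
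\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A quiver with potential $(Q,W)$, in the sense of \cite{DWZ08}, gives rise to a differential graded (dg) algebra $\Gamma_{Q,W}$, due to Ginzburg \cite{Gin06}, from which the generalized cluster category of \cite{Ami09} is built. When a finite group $G$ acts on $(Q,W)$, one can form the skew group dg algebra $\Gamma_{Q,W}G$ and ask for a quiver with potential $(Q_G,W_G)$ which describes it up to Morita equivalence.

The quiver $Q_G$ was found by Reiten and Riedtmann \cite{RR85} for cyclic groups and by Demonet \cite{Dem10} in general. Using deformed Calabi--Yau completions, Le Meur \cite{LM20a} obtained, for any finite group, a potential $W_G$ and a morphism of dg algebras inducing a derived equivalence. Formulas for this potential are in \cite{LM20b}, and a version for ice quivers is in \cite{Wu25}. Direct computations were made in \cite{AP17} for groups of order $2$ and in \cite{GP19} for certain actions of cyclic groups. For all finite abelian groups, Giovannini, Pasquali and Plamondon \cite[Theorem~5.7]{GPP19} wrote down an isomorphism of dg algebras
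\[
\Phi:\Gamma_{Q_G,W_G}\longrightarrow \bar e\,\Gamma_{Q,W}G\,\bar e,
\]
where $\bar e$ is a Morita idempotent. Their proof starts from Demonet's theorem and constructs two bases of the arrow spaces. It then compares the differentials generator by generator, tracking character values in degree $-1$ and splitting a sum into five parts in degree $-2$.

The purpose of this note is to prove the same statement, Theorem~\ref{thm:main} below, without these computations. Consider the elements
\[
X=\sum_{a\in Q_1}aa^*,\qquad Y=\sum_{a\in Q_1}a^*a,\qquad T=\sum_{i\in Q_0}t_i
\]
of $\Gamma_{Q,W}$, and let $\sh W$ be the sum of the rotations of $W$. The differential is characterized by
\[
dT=X-Y,\qquad dX=\sh W.
\]
There is a map $\tau$, defined on cycles, which commutes with $d$ and sends $X$, $Y$, $T$ and $\sh W$ to the images under $\Phi$ of their counterparts for $(Q_G,W_G)$. Applying $\tau$ to the two equations therefore shows that $\Phi$ respects the differentials. No cyclic derivative has to be computed, and the constants in the definition of $\Phi$ appear as sizes of orbits. That $\Phi$ is bijective follows in all degrees at once from a count of paths. We use only elementary facts about characters of finite abelian groups, and no result of the papers cited above.

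The maps $\iota$, $\phi$, $\Phi$ and the potential $W_G$ are those of \cite{GPP19}, whose notation we keep; one convention there needs a correction, see Remark~\ref{rmk:dual}. The map $\tau$ is a concrete form of the Morita invariance of the zeroth Hochschild homology, through which Le Meur defines his potential, and in degree $0$ it already occurs in \cite[Remark~5.4 and Lemma~5.5]{GPP19}. Describing $\Gamma_{Q,W}$ through the canonical tensor $\sum a\otimes a^*$ is also a familiar idea, see \cite{Gin06,VdB15}. What we add is the use of $\tau$ in negative degrees together with the equation $dX=\sh W$, and the counting argument.

Section~\ref{sec:notation} fixes conventions and characterizes the differential. Section~\ref{sec:sga} treats path algebras, and Section~\ref{sec:main} proves the theorem. An example is worked out in Section~\ref{sec:example}, and Section~\ref{sec:index} lists the notation.

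\section{Notation and conventions}\label{sec:notation}

\subsection{Basics}\label{subsec:basics}
Throughout, $k$ is an algebraically closed field and $G$ is a finite abelian group with $|G|\neq0$ in $k$. Quivers are finite and may have loops and $2$-cycles. A path $p$ goes from $\source(p)$ to $\target(p)$, paths are composed from right to left, and a vertex is identified with its trivial path. We write $M$ for the span of the arrows of a quiver $Q$, and $\widehat{kQ}$ for the completion of $kQ$ with respect to path length. Maps defined on paths are extended linearly and continuously. We put $\cyc(z)=\sum_{i\in Q_0}izi$.

\subsection{Quivers with potentials}\label{subsec:qp}
A \emph{potential} is an element $W$ of $P_Q=\widehat{kQ}/\overline{[\widehat{kQ},\widehat{kQ}]}$, that is, a possibly infinite linear combination of cycles taken up to rotation. Let $\sh:\widehat{kQ}\to\widehat{kQ}$ send a cycle of length $n\geq1$ to the sum of its $n$ rotations, and every other path to $0$. This map factors through $P_Q$. For $m_1,\dots,m_n\in M$ we have
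\begin{equation}\label{eq:s}
\sh(m_n\cdots m_1)=\sum_{l=1}^n\cyc(m_l\cdots m_1m_n\cdots m_{l+1}),
\end{equation}
because both sides are multilinear and they agree on arrows. Sorting paths by their leftmost arrow gives a unique expression
\begin{equation}\label{eq:partial}
\sh W=\sum_{a\in Q_1}a\,\partial_aW\qquad\text{with }\partial_aW\in\source(a)\,\widehat{kQ},
\end{equation}
which defines the \emph{cyclic derivatives} $\partial_aW$.

The graded quiver $\overline Q$ consists of $Q$ in degree $0$, an arrow $a^*:j\to i$ of degree $-1$ for each arrow $a:i\to j$ of $Q$, and a loop $t_i$ of degree $-2$ at each vertex $i$. The \emph{Ginzburg dg algebra} $\Gamma=\Gamma_{Q,W}$ is the path algebra of $\overline Q$, completed in each degree, with the continuous differential given by
\[
da=0,\qquad da^*=\partial_aW,\qquad dt_i=i(X-Y)i,
\]
where $X=\sum_{a\in Q_1}aa^*$ and $Y=\sum_{a\in Q_1}a^*a$. We also put $T=\sum_{i\in Q_0}t_i$.

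\begin{lemma}\label{lem:two}
The differential $d$ is the only continuous graded derivation of degree $1$ of $\Gamma$ such that
\[
dT=X-Y\qquad\text{and}\qquad dX=\sh W.
\]
\end{lemma}

\begin{proof}
Let $d'$ be a continuous graded derivation of degree $1$. It vanishes in degree $0$, since $\Gamma$ is zero in degree $1$. Hence $d't_i=i(d'T)i$ and $d'X=\sum_a a\,d'(a^*)$, with $d'(a^*)\in\source(a)\widehat{kQ}$. As $X-Y$ is a combination of cycles, the first equation holds for $d'$ if and only if $d't_i=dt_i$ for all $i$. By the uniqueness in \eqref{eq:partial}, the second holds if and only if $d'a^*=da^*$ for all $a$.
\end{proof}

\subsection{Skew group algebras}\label{subsec:sga}
Let $f$ be an automorphism of $kQ$ which permutes the vertices and preserves $M$. Identify the span of the $a^*$ with the dual space of $M$, so that $(a^*)_a$ is the basis dual to the arrows. We extend $f$ to the graded algebra $\Gamma$ by $f(a^*)=a^*\circ f^{-1}$ and $f(t_i)=t_{f(i)}$. This extension is compatible with composition. The following fact is well known, compare \cite{KY11,LM20a}.

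\begin{lemma}\label{lem:f}
The map $f$ is an isomorphism of dg algebras $\Gamma_{Q,W}\to\Gamma_{Q,f(W)}$.
\end{lemma}

\begin{proof}
It fixes $T$. It fixes the tensor $\sum_a a\otimes a^*$, hence also $X$ and $Y$. It commutes with $\sh$ by \eqref{eq:s}. So $fdf^{-1}$ satisfies the equations of Lemma~\ref{lem:two} for $f(W)$.
\end{proof}

From now on $G$ acts on $kQ$ by such automorphisms and fixes $W\in P_Q$. By Lemma~\ref{lem:f}, it acts on the dg algebra $\Gamma$.

\begin{rmk}\label{rmk:dual}
In \cite[Section~2.3]{GPP19}, an element $g$ is said to act on the $a^*$ by the same matrix as on the $a$. This must be read as the inverse transpose, as above. Otherwise the action need not commute with $d$: if $Q$ is a single loop $a$ at $i$ and $g(a)=\zeta a$, then $g$ would fix $t_i$ and multiply $dt_i$ by $\zeta^2$.
\end{rmk}

If $G$ acts on an algebra $A$, the \emph{skew group algebra} is $AG=\bigoplus_{g\in G}Ag$, with $gzg^{-1}=g(z)$ for $z\in A$. We write $zg$ for what is often denoted by $z\otimes g$. The algebra $\Gamma G$ is a dg algebra, with $G$ in degree $0$ and $d(zg)=(dz)g$.

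For a subgroup $H\leq G$ and a character $\rho\in H^\vee=\operatorname{Hom}(H,k^\times)$, let $e_\rho=\frac1{|H|}\sum_{h\in H}\rho(h)h$. For fixed $H$ these are orthogonal idempotents with sum $1$, and $he_\rho=e_\rho h=\rho(h)^{-1}e_\rho$ for $h\in H$. We write $G_i$ for the stabilizer of a vertex $i$; it depends only on the orbit of $i$. For an arrow $a:i\to j$ we put $G_a=G_i\cap G_j$.

\section{Skew group algebras of path algebras}\label{sec:sga}
The potential plays no role in this section, which will be applied both to $Q$ and to $\overline Q$.

We first choose the arrows conveniently, as in \cite[Lemma~3.1]{GPP19}. In each orbit of pairs of vertices pick one pair $(i,j)$, take a basis of $jMi$ consisting of eigenvectors of $G_i\cap G_j$, and move this basis to each other pair of the orbit by one element of $G$. By Lemma~\ref{lem:f}, using these bases as arrows changes neither $\Gamma$ nor the action on it, up to isomorphism. So we assume that
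\begin{equation}\label{eq:adapted}
\text{$G$ permutes the lines $ka$ for $a\in Q_1$, and $G_a$ acts on $ka$ by a character $\chi_a$.}
\end{equation}
By the \emph{orbit} of an arrow $a$ we mean the set of arrows proportional to some $g(a)$. The stabilizer of the line $ka$ is $G_a$, so this orbit is in bijection with $G/G_a$.

\begin{nota}\label{not:choices}
Fix sets $\tilde I\subseteq Q_0$ and $D\subseteq Q_1$ of representatives of the orbits. For $i\in Q_0$, let $i_\circ\in\tilde I$ be its representative, and fix $\kappa_i\in G$ with $\kappa_i(i)=i_\circ$, taking $\kappa_i=1$ if $i\in\tilde I$. Put $\bar e=\sum_{i\in\tilde I}i$.
\end{nota}

The distinguished arrows of \cite{GPP19}, which all end in $\tilde I$, are one possible choice of $D$. Allowing any choice will let us treat $a$ and $a^*$ in the same way.

\begin{defin}\label{def:QG}
The quiver $Q_G$ has a vertex $(i,\rho)$ for each $i\in\tilde I$ and $\rho\in G_i^\vee$. It has an arrow $\tilde a_{\rho\sigma}:(i_\circ,\rho)\to(j_\circ,\sigma)$ for each $a:i\to j$ in $D$ and each pair $(\rho,\sigma)\in G_i^\vee\times G_j^\vee$ such that $\rho=\sigma\chi_a$ on $G_a$.
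\end{defin}

\begin{defin}\label{def:phi}
For a path $p:i\to j$ of $Q$, put $\iota(p)=\kappa_j\,p\,\kappa_i^{-1}\in(kQ)G$. Define a morphism of algebras $\phi:kQ_G\to\bar e(kQ)G\bar e$ by
\[
\phi((i,\rho))=ie_\rho,\qquad \phi(\tilde a_{\rho\sigma})=e_\sigma\,\iota(a)\,e_\rho.
\]
\end{defin}

The morphism $\phi$ is well defined because the $ie_\rho=e_\rho i$ are orthogonal idempotents with sum $\bar e$, and $\iota(p)=j_\circ\iota(p)i_\circ$. Note also that $\iota(pq)=\iota(p)\iota(q)$ whenever $\source(p)=\target(q)$.

\begin{lemma}\label{lem:conj}
Let $p:i\to j$ be a path, $\rho\in G_i^\vee$, $\sigma\in G_j^\vee$ and $g\in G$. Then $u=\kappa_{g(j)}g\kappa_j^{-1}$ lies in $G_j$, $v=\kappa_{g(i)}g\kappa_i^{-1}$ lies in $G_i$, and
\begin{equation}\label{eq:conj}
e_\sigma\,\iota(g(p))\,e_\rho=\sigma(u)^{-1}\rho(v)\;e_\sigma\,\iota(p)\,e_\rho.
\end{equation}
In particular, for an arrow $a:i\to j$ we have $e_\sigma\iota(a)e_\rho=0$ unless $\rho=\sigma\chi_a$ on $G_a$.
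\end{lemma}

\begin{proof}
The elements $u$ and $v$ fix $j_\circ$ and $i_\circ$ respectively, and $\iota(g(p))=u\,\iota(p)\,v^{-1}$. This gives \eqref{eq:conj}. For the last claim take $p=a$ and $g\in G_a$, so that $u=v=g$ and $g(a)=\chi_a(g)a$.
\end{proof}

The next result is the abelian case of Demonet's theorem \cite{Dem10}, in the explicit form of \cite[Section~4]{GPP19}.

\begin{prop}\label{prop:phi}
The morphism $\phi$ is an isomorphism. It preserves path length, and so extends to a topological isomorphism of the completions.
\end{prop}

\begin{proof}
For a path $p:i\to j$, the element $\bar e\,pg\,\bar e$ equals $pg$ if $j\in\tilde I$ and $g(i_\circ)=i$, and is zero otherwise. The condition on $g$ says that $g\in\kappa_i^{-1}G_i$. So $\bar e(kQ)G\bar e$ has the basis
\[
\mathcal B=\{\iota(p)h \mid p\text{ a path of }Q,\ \target(p)\in\tilde I,\ h\in G_{\source(p)}\}.
\]
Each element of $\mathcal B$ is a product of elements $\iota(b)$ with $b\in Q_1$ and of an element $ih$ with $i\in\tilde I$ and $h\in G_i$. The latter is a combination of the $ie_\rho$. By Lemma~\ref{lem:conj}, $\iota(b)=\sum_{\rho,\sigma}e_\sigma\iota(b)e_\rho$ is a combination of the $\phi(\tilde a_{\rho\sigma})$, where $a\in D$ represents the orbit of $b$. Hence $\phi$ is surjective.

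By definition $\phi$ preserves length, so it remains to compare dimensions in each length $n$. For $n=0$ both are $\sum_{i\in\tilde I}|G_i|$. For $n\geq1$, a path of $Q$ or of $Q_G$ lies over a sequence $a_n,\dots,a_1$ in $D$, where $a_l$ goes from the orbit of $i_{l-1}$ to the orbit of $i_l$ for some $i_0,\dots,i_n\in\tilde I$. Fix such a sequence, and build the paths over it backwards from their endpoint.
\begin{itemize}
\item For a path of $Q_G$, there are $|G_{i_n}|$ choices of endpoint. Then there are $[G_{i_{l-1}}:G_{a_l}]$ choices of the $l$-th arrow, this being the number of extensions of a character from $G_{a_l}$ to $G_{i_{l-1}}$.
\item For an element $\iota(p)h$ of $\mathcal B$, the endpoint of $p$ is $i_n$. There are $[G_{i_l}:G_{a_l}]$ choices of the $l$-th arrow, this being the size of a fibre of $G/G_{a_l}\to G/G_{i_l}$. Finally there are $|G_{i_0}|$ choices of $h$.
\end{itemize}
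Both counts equal $\prod_{l=0}^n|G_{i_l}|\big/\prod_{l=1}^n|G_{a_l}|$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{defin}\label{def:WG}
Represent $W$ by a combination of cycles $W'\in\widehat{kQ}$. The potential $W_G$ is the class of $\phi^{-1}\iota(W')$ in $P_{Q_G}$.
\end{defin}

This does not depend on $W'$, since $\iota(pq-qp)=[\iota(p),\iota(q)]$ whenever $pq$ is a cycle.

We define $\iota$ on paths of $\overline Q$ by the same formula as on paths of $Q$.

\begin{defin}\label{def:tau}
Let $\tau:\bigoplus_{i\in Q_0}i\Gamma i\to\bar e\,\Gamma G\,\bar e$ be the linear map given by
\[
\tau(z)=\sum_{\rho\in G_i^\vee}e_\rho\,\iota(z)\,e_\rho\qquad\text{for }z\in i\Gamma i.
\]
\end{defin}

\begin{lemma}\label{lem:tau}
The map $\tau$ has the following properties.
\begin{enumerate}
\item $d\tau=\tau d$.
\item $\tau(g(z))=\tau(z)$ for all $g\in G$.
\item $\tau(\sh W)=\phi(\sh W_G)$.
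\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the subcomplex $i\Gamma i$, the map $\tau$ is a sum of left and right multiplications by elements of $kG$, and these commute with $d$.

(2) This is \eqref{eq:conj} with $i=j$ and $\rho=\sigma$, in which case $u=v$.

(3) On cycles of $Q$ we have $\phi^{-1}\tau=\cyc\,\phi^{-1}\iota$. Let $c=b_n\cdots b_1$ be a cycle, and let $m_l=\phi^{-1}\iota(b_l)$, a combination of arrows of $Q_G$. Since $\iota$ is multiplicative along each rotation of $c$, formula \eqref{eq:s} for $Q_G$ gives
\[
\phi^{-1}\tau(\sh c)=\sum_{l=1}^n\cyc(m_l\cdots m_1m_n\cdots m_{l+1})=\sh(m_n\cdots m_1)=\sh\,\phi^{-1}\iota(c).
\]
For trivial cycles both ends are zero. Now sum over the terms of $W'$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.7]{GPP19}}]\label{thm:main}
There is a continuous isomorphism of dg algebras $\Phi:\Gamma_{Q_G,W_G}\to\bar e\,\Gamma_{Q,W}G\,\bar e$ which equals $\phi$ in degree $0$ and satisfies
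\[
\Phi(\tilde a_{\rho\sigma}^*)=\frac{|G|}{|G_a|}\,e_\rho\,\iota(a^*)\,e_\sigma,\qquad
\Phi(t_{(i,\rho)})=\frac{|G|}{|G_i|}\,e_\rho\,\iota(t_i)\,e_\rho
\]
for all arrows $\tilde a_{\rho\sigma}$ and all vertices $(i,\rho)$ of $Q_G$.
\end{thm}

\begin{proof}
If $g(a)=\lambda b$ for arrows $a$ and $b$ of $Q$, then $g(a^*)=\lambda^{-1}b^*$. So the action on $k\overline Q$ satisfies \eqref{eq:adapted}, with $\chi_{a^*}=\chi_a^{-1}$ and $\chi_{t_i}=1$. As representatives of the arrows of $\overline Q$ take the $a$ and $a^*$ for $a\in D$, and the $t_i$ for $i\in\tilde I$. In Definition~\ref{def:QG}, the arrow $a^*$ then contributes exactly the reverses of the arrows $\tilde a_{\rho\sigma}$, and $t_i$ contributes one loop at each vertex $(i,\rho)$. That is, $(\overline Q)_G=\overline{Q_G}$. Up to rescaling arrows by nonzero scalars, $\Phi$ is the map of Proposition~\ref{prop:phi} for $\overline Q$. It preserves degree and length, so it is a topological isomorphism of graded algebras.

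Let $X_G,Y_G,T_G\in\Gamma_{Q_G,W_G}$ be the analogues of $X,Y,T$. We claim that
\begin{equation}\label{eq:XYT}
\Phi(X_G)=\tau(X),\qquad\Phi(Y_G)=\tau(Y),\qquad\Phi(T_G)=\tau(T).
\end{equation}
By the last part of Lemma~\ref{lem:conj}, the inner sum below may be taken over all pairs of characters $(\rho,\sigma)$. Using $\sum_\rho e_\rho=1$, we get
\[
\Phi(X_G)=\sum_{a\in D}\frac{|G|}{|G_a|}\sum_{\rho,\sigma}e_\sigma\,\iota(a)\,e_\rho\,\iota(a^*)\,e_\sigma
=\sum_{a\in D}\frac{|G|}{|G_a|}\,\tau(aa^*).
\]
The orbit of $a$ consists of $|G|/|G_a|$ arrows $b$, and for each of them $bb^*=g(aa^*)$ for some $g\in G$. By Lemma~\ref{lem:tau}(2), the last sum is therefore $\tau(X)$. In the same way,
\[
\Phi(Y_G)=\sum_{a\in D}\frac{|G|}{|G_a|}\,\tau(a^*a)=\tau(Y),\qquad
\Phi(T_G)=\sum_{i\in\tilde I}\frac{|G|}{|G_i|}\,\tau(t_i)=\tau(T).
\]

Now \eqref{eq:XYT} and parts (1) and (3) of Lemma~\ref{lem:tau} give
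\begin{align*}
d\Phi(T_G)&=\tau(dT)=\tau(X-Y)=\Phi(X_G-Y_G),\\
d\Phi(X_G)&=\tau(dX)=\tau(\sh W)=\Phi(\sh W_G).
\end{align*}
By Lemma~\ref{lem:two}, the derivation $\Phi^{-1}d\,\Phi$ is the differential of $\Gamma_{Q_G,W_G}$.
\end{proof}

\begin{cor}
The dg algebras $\Gamma_{Q_G,W_G}$ and $\Gamma_{Q,W}G$ are Morita equivalent.
\end{cor}

\begin{proof}
Left multiplication by $\kappa_i$ is an isomorphism of right dg modules $i\,\Gamma G\to i_\circ\Gamma G$. So the direct summand $\bar e\,\Gamma G$ of $\Gamma G$ has $\Gamma G$ as a direct summand of a finite sum of its copies. Its endomorphism dg algebra is $\bar e\,\Gamma G\,\bar e\cong\Gamma_{Q_G,W_G}$.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:conj} also computes $W_G$. If an arrow $b$ equals $\lambda g(a)$ with $a\in D$, and $u,v$ are the elements attached to $a$ and $g$ in that lemma, then
\[
\phi^{-1}\iota(b)=\lambda\sum_{\rho,\sigma}\sigma(u)^{-1}\rho(v)\,\tilde a_{\rho\sigma}.
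\]
Substituting this for each arrow in $W'$ and keeping only the cycles gives $W_G$. This is the recipe of \cite[Proposition~4.11]{GPP19}.
\end{rmk}

\section{Example}\label{sec:example}
We revisit the example of \cite[Section~6]{GPP19}. Let $G=\langle g,h\rangle\cong(\Z/3\Z)^2$, and let $\zeta\in k$ be a primitive third root of unity. The quiver $Q$ has vertices $i_l$ and $j_l$, loops $x_l$ at $i_l$, and arrows $y_l:j_l\to j_{l+1}$ and $z_{lm}:i_l\to j_m$, for $l,m\in\Z/3\Z$. The element $g$ sends $i_l$ to $i_{l+1}$ and fixes the $j_l$, while $h$ sends $j_l$ to $j_{l+1}$ and fixes the $i_l$. Both permute the arrows accordingly, except that $h(x_l)=\zeta x_l$. The potential is $W=x_1^3+x_2^3+x_3^3+y_3y_2y_1$.

Take $\tilde I=\{i_1,j_1\}$, $D=\{x_1,y_3,z_{11}\}$, $\kappa_{i_l}=g^{1-l}$ and $\kappa_{j_l}=h^{1-l}$. The quiver $Q_G$ has three vertices over $i_1$ and three over $j_1$. The loop $x_1$ gives a $3$-cycle $\alpha_3\alpha_2\alpha_1$, the arrow $y_3$ gives loops $\beta_1,\beta_2,\beta_3$ at distinct vertices, and $z_{11}$ gives nine arrows. For every $l$ we have
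\[
\iota(x_l)=x_1=\phi(\alpha_1+\alpha_2+\alpha_3),\qquad \iota(y_l)=y_3h^{-1}=\phi(\beta_1+\beta_2+\beta_3).
\]
Hence, in $P_{Q_G}$,
\[
W_G=3(\alpha_1+\alpha_2+\alpha_3)^3+(\beta_1+\beta_2+\beta_3)^3=9\,\alpha_3\alpha_2\alpha_1+\beta_1^3+\beta_2^3+\beta_3^3.
\]
The potential displayed in \cite{GPP19} has $1$ in place of $9$; the two differ by rescaling $\alpha_1$.

\section{Index of notations}\label{sec:index}

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Symbol & Description & Reference\\ \hline\hline
$\cyc$ & Projection onto the cycles & Section~\ref{subsec:basics}\\ \hline
$\sh$ & Sum of the rotations of a cycle & Section~\ref{subsec:qp}\\ \hline
$X,Y,T$ & The sums of the $aa^*$, of the $a^*a$ and of the $t_i$ & Section~\ref{subsec:qp}\\ \hline
$G_i,G_a,e_\rho$ & Stabilizers, and the idempotent of a character & Section~\ref{subsec:sga}\\ \hline
$\chi_a$ & Character of $G_a$ on the line $ka$ & Condition~\eqref{eq:adapted}\\ \hline
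$\tilde I,D,i_\circ,\kappa_i,\bar e$ & Representatives of orbits and related choices & Notation~\ref{not:choices}\\ \hline
$Q_G,W_G$ & The new quiver and its potential & Definitions~\ref{def:QG}, \ref{def:WG}\\ \hline
$\iota,\phi,\tau$ & Maps to the skew group algebra & Definitions~\ref{def:phi}, \ref{def:tau}\\ \hline
\end{tabular}
\end{center}

\end{document}
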